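# Suppressing dissipation in Floquet-Hubbard systems at any interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating an optical lattice transfers atoms to higher bands by multi-photon absorption. A second tone can cancel one such resonance, but the cancellation deteriorates when the atoms interact strongly. Here I give three explicit drives that weaken all multi-photon resonances together and need no tuning to the interaction strength. For the bichromatic lattice used in the original two-tone experiment, reduced to one dimension, I show that no control amplitude cancels the two-photon coupling of both single atoms and pairs. Moving the wells rigidly lowers the remaining coupling by two further powers of the Lamb-Dicke parameter. For a sinusoidal lattice, a closed-form drive suppresses the $n$-photon resonance by $n$ such powers. For flat wells separated by high barriers, a sinusoidal *inverse* barrier height delays band excitation from first to $n$-th order in the tunnelling, at any modulation depth and system size. This waveform is the unique optimum, whereas every finite-tone barrier modulation can leak at first order. The results are analytical and asymptotic in the lattice depth.

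---

Floquet engineering in optical lattices relies on the atoms staying in the ground band while they are driven [1]. Multi-photon absorption undermines this requirement [2,3], and together with heating inside the band it confines the drive to a window of frequencies [4].

Viebahn et al. [5] showed that a weak tone at $2\omega$ can cancel a two-photon resonance in a driven Fermi-Hubbard system. At $U/h=1$ kHz the ground-band lifetime returned to about its static value, 1.3 s, but at $U/h=7$ kHz it reached only 184 ms. The method was extended to strong shaking, first without interactions [6] and then with them [7]. In Ref. [7] the best control amplitude depended on $U$, the residual heating grew with $|U|$, and an analytical treatment was left open. Multi-tone drives have also been used against heating within the ground band [8,9]. Two-tone cancellation thus addresses one resonance at a time and has to be adjusted to the interactions.

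In this paper I replace the cancellation of one matrix element by a counting rule. Call the highest harmonic of a periodic function its *degree*. The drive is chosen so that, in a suitable frame, only small terms depend on time, and the term of order $m$ in the small parameter has degree at most $m$. Products inherit this property, so $n$ photons cannot be absorbed before order $n$. The argument uses the size of the gap but no matrix elements, and it therefore holds for any interaction.

Several ingredients are known. Moving and rescaled frames for harmonic traps go back to Refs. [10,11]. They underlie shortcuts to adiabaticity [12] and have been applied to heating in driven trapped gases [13]. Controls have been shaped to produce a prescribed tunnelling or coupling [14,15], and a rational waveform can prevent the ionisation of one particle from a delta well [16]. The local perturbation theory follows Refs. [17,18]. What I add is the counting rule, the drives that satisfy it, and the resulting many-body bounds.

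The starting point is a gas of spin-1/2 fermions in a one-dimensional lattice, with all bands included:

$$
H(\tau)=\sum_i\Big[\frac{p_i^2}{2}+\frac{\mathcal V(\eta x_i,\tau)}{\eta^2}\Big]+\gamma(\tau)\sum_{i<j}\delta(x_i-x_j). \tag{1}
$$

Here $\hbar$, the mass and the trap frequency of a static well equal one. The Lamb-Dicke parameter $\eta$ is small in a deep lattice.

Follow one well with a position $X(\tau)/\eta$ and a width $b(\tau)$, using the coordinate $y=(x-X/\eta)/b$ and the time $ds=d\tau/b^2$. Dots denote $d/d\tau$, primes on $b$ denote $d/ds$, and $\mathcal V^{(k)}$ is the $k$-th spatial derivative at $X$. If

$$
\mathcal V^{(1)}=-\ddot X,\qquad b^4\mathcal V^{(2)}+b^3\ddot b=1,\qquad b\gamma=\gamma_0, \tag{2}
$$

then the atoms in this well are governed by

$$
\tilde H=h+\sum_{m\ge1}\eta^m c_m(s)\sum_i\frac{y_i^{m+2}}{(m+2)!},\qquad c_m=b^{m+4}\,\mathcal V^{(m+2)} . \tag{3}
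$$

The static operator $h$ describes a harmonic trap with the full interaction $\gamma_0$. Let $\Delta_\pm$ be its smallest excitation energy to states of parity $\pm$, for one atom or a singlet pair. Then $\Delta_-=1$ and $\Delta_+>1$ for every $\gamma_0$.

*Drive I* is designed for the potential of Ref. [5] along its modulated axis, $\mathcal V=\alpha_2\cos2x-\alpha_1\cos x$. The static wells lie at $\pm X_0$, with $0<X_0<\pi/2$ and $\kappa=\cot X_0$. Let $X(\tau)$ be the periodic solution near $X_0$ of

$$
(1+3\cot^2X)\,\ddot X+3\cot X=c(\tau)\equiv3\kappa+\beta\cos\omega\tau , \tag{4}
$$

which exists for $\beta$ below an $\eta$-independent threshold. The two lattice components are set to

$$
\alpha_2=\frac{c-\ddot X}{6\sin2X},\qquad \alpha_1=\frac{c-4\ddot X}{3\sin X}. \tag{5}
$$

The wells of each dimer then approach and recede with $b=1$, and $c_1=c$ has degree one. The interaction stays constant and $s=\tau$.

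*Drive II* is designed for $\mathcal V=\tfrac12f\sin^2x$. With $\beta(1+\Omega^2)<1$, set

$$
b=1+\beta\cos\Omega s,\qquad f=\frac{b^2-bb''+2b'^2}{b^6},\qquad \gamma=\frac{\gamma_0}{b},\qquad \tau=\int_0^s b^2\,ds'. \tag{6}
$$

The laboratory frequency is $\omega=\Omega/(1+\beta^2/2)$, and the interaction is modulated along with the depth. Every $c_m$ now has degree at most $m$.

**Theorem 1.** *Let $\Omega$ be the drive frequency in the time $s$, and choose integers $n_\pm\ge1$ with $(n_\pm-1)\Omega<\Delta_\pm$. Fix any $\gamma_0$ and $M$. For small $\eta$ there is a time-periodic dressed ground band, with $0,\uparrow,\downarrow$ or $\uparrow\downarrow$ in each well, such that $N$ atoms prepared in it have left it at time $\tau$ with probability at most $N(\rho\tau)^2$. Here*

$$
\rho\le C\,(\beta^{n_-}\eta^3+\beta^{n_+}\eta^2+\eta^M)\quad\text{for drive I with } n_-\ge2,
$$

$$
\rho\le C\,(\beta^{n_+}\eta^{n_+}+\eta^M)\quad\text{for drive II}.
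$$

*The constant $C$ does not depend on $N$, the lattice size, $\beta$ or $\eta$. It is locally uniform in $\Omega$, including on resonances.*

All proofs are in the Supplemental Material. For drive II the theorem gains a factor $\eta^n$ over the usual $n$-photon coupling, which is of order $\beta^n$.

Drive I can be compared directly with the protocol of Ref. [5], which modulates $\alpha_2$ alone with relative amplitude $2f_1\cos\omega\tau+2f_2\cos2\omega\tau$. A single tone gives a two-photon $S$–$P$ coupling of order $f_1^2/\eta$. The values of $f_2$ that cancel it for a pair and for a single atom differ by

$$
f_2^{\rm pair}-f_2^{\rm single}=\frac{254}{675}\,\eta^2\,U f_1^2 , \tag{7}
$$

to leading order in $f_1,\eta,\kappa$ and the on-site interaction $U=\gamma/\sqrt{2\pi}$. Whichever $f_2$ is chosen, one of the two keeps a coupling of order $\kappa U\eta f_1^2$.

At the same resonance, $\omega=\frac12+O(\eta^2)$, Theorem 1 applies with $n_-=2$ and $n_+=3$. Tunnelling depends exponentially on $1/\eta^2$, so amplitudes $\beta,f_1\sim\eta^2$ already modulate it by a factor of order one. At these amplitudes the coupling scales as follows.

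| Single tone | Two tones, interacting atoms | Drive I, any interaction |
|---|---|---|
| $\eta^3$ | $\eta^5$ | $O(\eta^7)$ |

Drive I therefore gains at least as many powers over two tones as two tones gain over one.

Theorem 1 controls excitation within the wells. It does not resolve tunnelling, which is smaller than any power of $\eta$. To follow the Hubbard dynamics itself, I turn to flat wells separated by high barriers, a geometry approached by subwavelength lattices [19].

Take $L$ wells on a $d$-dimensional lattice, with a barrier on each bond. Each well or barrier is a *cell* with finitely many orbitals and an arbitrary number-conserving Hamiltonian, so band-changing collisions are allowed. Let $H_0$ be the sum of the cell Hamiltonians, $T$ the hopping between barriers and adjacent wells, and $N_B$ the number of atoms in barriers. *Drive III* modulates the barrier height:

$$
H(\tau)=H_0+T+\frac{N_B}{\varepsilon\,\ell(\tau)},\qquad \ell(\tau)=1+a\cos\omega\tau,\quad 0\le a<1 . \tag{8}
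$$

The tunnelling between wells is of order $\varepsilon$.

Let $P$ project onto the states with empty barriers in which every well is in its lowest state with $0,\uparrow,\downarrow$ or $\uparrow\downarrow$. Let $\Delta_m$ be the least energy needed to take a cluster of at most $2m$ wells out of $P$ at fixed atom number. It equals the band gap up to the interaction energy that the cluster can release.

**Theorem 2.** *Suppose $m\omega<\Delta_m$ for all $1\le m<n$. For small $\varepsilon$ there are a periodic quasi-local unitary $Y(\tau)$, with generators of local size $O(\varepsilon)$, and a Hamiltonian $H_{\rm d}(\tau)$ commuting with $P$, with the following properties. Let $\psi(\tau)$ be any solution, and let $\phi=Y\psi$.*

*(a) If $P\phi(0)=\phi(0)$, then $\|(1-P)\phi(\tau)\|^2\le L\,(C\varepsilon^n\tau)^2$.*

*(b) The expectation value of any local observable in $\phi(\tau)$ differs from that obtained by evolving with $H_{\rm d}$ by at most $C\varepsilon^n\tau(1+\varepsilon\tau)^d$.*

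*(c) For $n\ge2$, $H_{\rm d}$ acts on $P$ as $P[H_0-\varepsilon\ell(\tau)T_-T_+]P$ up to local terms of order $\varepsilon^2$. Here $T_+$ moves an atom into a barrier and $T_-=T_+^\dagger$.*

*The constants do not depend on $L$ or on the state.*

The operator in (c) is a Hubbard model with tunnelling proportional to $1+a\cos\omega\tau$, so the intended modulation is fully retained. By (b), double occupancies and spin correlations follow the ground-band dynamics for any fixed number of tunnelling times, with error $O(\varepsilon^{n-1})$. The excited levels may lie anywhere above the gap, on resonance or not.

No other $\varepsilon$-independent waveform does as well.

**Theorem 3.** *Replace $\ell$ by a smooth, positive, non-constant periodic function of degree $q\le\infty$. Consider all lattices with $\Delta_m\ge(n-\frac12)\omega$ for every $m$, where $n\ge2$.*

*(a) The best exponent in Theorem 2(a,b) is $r=\lceil n/q\rceil$, with $r=1$ for $q=\infty$. Only $q=1$ attains $r=n$.*

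*(b) If the barrier height $1/\ell$ has finite degree $p$, then $r=1$. A well with excited levels at $n\omega,\dots,(n+p-1)\omega$ can lose its atom, with probability of order one, within a time $O(1/\varepsilon)$ for every choice of amplitudes and phases.*

For the two-tone waveform of Ref. [5], $p=2$. Two adjacent resonances are thus enough to limit it to a lifetime of the order of one tunnelling time, while drive III protects the same lattice for times up to order $\varepsilon^{-n}$.

These results have definite limits.

- They give powers of small parameters and not lifetimes in milliseconds. The experiment [5] has $\eta^2\approx0.36$, so the gain there would have to be established numerically or measured. I have done neither.
- Theorem 1 is one-dimensional.
- Theorem 2 assumes finitely many orbitals and a drive confined to the barriers.
- Lattice shaking and heating within the ground band are not treated.

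In conclusion, restricting the harmonics of the drive in a co-moving frame suppresses multi-photon band excitation for all fillings and interactions together. It improves on the interaction-limited floor of two-tone control, and for barrier modulation it gives the optimal order. Since $\ell$ may contain several tones at the known cost $\lceil n/q\rceil$, the approach also covers multi-colour tunnelling modulation.

## Supplemental Material

### Co-moving frame and waveforms

For $k$ atoms in one well, put $\xi=X/\eta$ and

$$
\psi=e^{i\Theta(\tau)}\,b^{-k/2}\exp\Big\{i\sum_i\Big[\dot\xi(x_i-\xi)+\frac{\dot b}{2b}(x_i-\xi)^2\Big]\Big\}\,\varphi(y,s).
$$

For a suitable phase $\Theta$, the Schrödinger equation becomes $i\partial_s\varphi=\tilde H\varphi$ with [10–12]

$$
\tilde H=\sum_i\Big[\frac{p_i^2}{2}+\frac{b^2}{\eta^2}\big(\mathcal V(X+\eta by_i)-\mathcal V(X)\big)+\frac{b^3\ddot X}{\eta}y_i+\frac{b^3\ddot b}{2}y_i^2\Big]+b\gamma\sum_{i<j}\delta(y_i-y_j).
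$$

Taylor expansion and Eq. (2) give Eq. (3). The remainder after order $M$ is bounded by $C\eta^{M+1}\sum_i|y_i|^{M+3}$.

For a pair, $h$ separates into a centre-of-mass oscillator and the even states of the relative motion, so $\Delta_-=1$. The two lowest even relative levels lie on opposite sides of $3/2$. The upper one is at least $5/2$ if $\gamma_0\ge0$, and the lower one is below $1/2$ if $\gamma_0<0$. Hence $\Delta_+>1$.

To track powers of $\beta$, write periodic functions as $u=\sum_lu_le^{-il\Omega s}$ and define

$$
|u|_\beta=\sum_l(\beta_0/\beta)^{|l|}\,|u_l|,\qquad \beta\le\beta_0/2 . \tag{S1}
$$

This norm is submultiplicative. If it is bounded, the harmonics $l\ge n$ sum to $O(\beta^n)$.

*Drive I.* The potential obeys

$$
\mathcal V^{(3)}+\mathcal V^{(1)}=6\alpha_2\sin2X,\qquad \mathcal V^{(3)}+4\mathcal V^{(1)}=3\alpha_1\sin X .
$$

So Eq. (5) is equivalent to $\mathcal V^{(1)}=-\ddot X$ and $\mathcal V^{(3)}=c$. Insert it into $\mathcal V^{(2)}=\alpha_1\cos X-4\alpha_2\cos2X=1$ and use $2\cot2X=\cot X-\tan X$. The result is Eq. (4). The well at $-X$ is the mirror image.

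Linearised about $X_0$, Eq. (4) multiplies harmonic $l$ by $-[(1+3\kappa^2)l^2\omega^2+3(1+\kappa^2)]$. This factor never vanishes, and its inverse gains two derivatives. The forcing has norm $\beta_0$ and the nonlinearity is analytic. For small $\beta_0$, the contraction principle therefore gives a solution with $|X|_\beta$ and $|\ddot X|_\beta$ bounded uniformly in $\beta$. Each $|c_m|_\beta$ is then bounded too.

*Drive II.* Since $b^3\ddot b=b''/b-2b'^2/b^2$, Eq. (6) satisfies Eq. (2) with $X=0$. The condition $\beta(1+\Omega^2)<1$ makes $f$ positive. The odd coefficients vanish, and

$$
c_{2k}=(-4)^k\,b^{2k-2}\,(b^2-bb''+2b'^2).
$$

This is a polynomial of degree $2k$ in $\beta e^{\pm i\Omega s}$. Its norm (S1), with $\beta_0=2$, is bounded.

### Leakage from smooth wells

*Weighted estimate.* Suppose $(h-E)u=v$, with $E$ bounded above. For a real weight $w$,

$$
\langle wu,(h-E)wu\rangle={\rm Re}\langle wu,wv\rangle+\tfrac12\big\||\nabla w|\,u\big\|^2 .
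$$

In one dimension $h\ge\frac14(p^2+y^2)-C$. Taking bounded approximations of $w=(1+y^2)^{k/2}$ gives

$$
\|\nabla(wu)\|^2+\||y|wu\|^2\le C(\|wu\|^2+\|wv\|^2).
$$

By induction on $k$, all moments of $u$ and $\nabla u$ are bounded in terms of $\|u\|$ and the moments of $v$. In particular, the ground state $\varphi_0$ of $h$, with energy $E_0$, has all moments.

*One well.* Let $\eta^kv_k$ be the order-$k$ term of Eq. (3). Define recursively

$$
\zeta_m=\sum_{k=1}^m(v_k-E_k)\varphi_{m-k},\qquad
\varphi_{m,l}=\begin{cases}-(h-E_0-l\Omega)^{-1}\zeta_{m,l},&l<n(m),\\0,&l\ge n(m).\end{cases}
$$

Here $l$ labels harmonics, and $n(m)$ is $n_+$ for even $m$ and $n_-$ for odd $m$. The number $E_m$ is chosen to make $\zeta_{m,0}$ orthogonal to $\varphi_0$, and for $l=0$ the inverse is taken on the complement of $\varphi_0$.

The vector $\zeta_m$ has parity $(-1)^m$, and $l\Omega<\Delta_\pm$ in the first line. The inverses are therefore bounded uniformly in $l$. With the weighted estimate, every moment of $\varphi_m$, $\nabla\varphi_m$ and $\zeta_m$ is bounded in the vector-valued version of (S1).

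For $\varphi=\sum_{m\le M}\eta^m\varphi_m$ and $E=\sum_{m\le M}\eta^mE_m$, the construction gives

$$
(\tilde H-i\partial_s-E)\varphi=\sum_{m=1}^M\eta^m\sum_{l\ge n(m)}\zeta_{m,l}\,e^{-il\Omega s}+O(\eta^{M+1}). \tag{S2}
$$

The term of order $m$ is $O(\eta^m\beta^{n(m)})$. If $c_k$ has degree at most $k$ for all $k\le m$, then by induction $\zeta_m$ has degree at most $m$. In that case the term vanishes when $m<n(m)$.

For drive I this removes $m=1$, and the leading terms are $m=2$ and $m=3$. For drive II it removes all $m<n_+$, and odd orders are absent. So (S2) is bounded by the expression stated for $\rho$.

*The lattice.* Transform $\varphi$ back to the laboratory frame. Multiply it by a smooth cutoff in each $\eta(x_i-\xi)$, equal to one near zero and chosen so that different wells have disjoint supports. The cutoff preserves the contact condition. By the moment bounds it adds an error smaller than any power of $\eta$.

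After normalisation this gives a periodic state $u_j(\tau)$ of well $j$ with

$$
(H-i\partial_\tau)u_j=e_j(\tau)u_j+r_j,\qquad r_j\perp u_j,\qquad\|r_j\|\le\rho .
$$

The function $e_j$ is real because $\|u_j\|=1$.

For each occupation pattern, form the antisymmetrised product of the $u_j$ and attach the phase $\exp(-i\int\sum_je_j)$. These orthonormal states span the dressed ground band. The supports are disjoint, so $H$ acts on each factor separately. Applying $H-i\partial_\tau$ therefore gives at most $N$ terms, each with one $u_j$ replaced by $r_j$.

Terms from different patterns are orthogonal, since some well holds different numbers of $\uparrow$ or $\downarrow$ atoms. Terms with different $j$ are orthogonal since $r_j\perp u_j$. Any normalised superposition thus solves the Schrödinger equation up to an error of norm $\sqrt N\rho$. By Duhamel's formula it stays within $\sqrt N\rho\tau$ of the exact solution. This proves Theorem 1. ∎

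### Two-tone control with interactions

This section derives Eq. (7) in perturbation theory. The protocol of Ref. [5] corresponds to

$$
\mathcal V=\frac{(\cos x-\cos X_0)^2+f\cos^2x}{2\sin^2X_0},\qquad f=2f_1\cos\omega\tau+2f_2\cos2\omega\tau .
$$

To first order in $\kappa$, the first four derivatives at $X_0$ are $-\kappa f$, $1+f$, $\kappa(3+4f)$ and $-4(1+f)$.

Let $y$ be the distance from the static minimum, $\bar x=\eta\langle y\rangle$, and $\sigma(\tau)$ the variance of $y$ per atom at $\kappa=0$. In a harmonic well the response to a uniform force is a rigid displacement [11]. Hence $\langle y^3\rangle=3\sigma\langle y\rangle$ at the order needed. Up to relative corrections $O(\eta^4)$, Ehrenfest's theorem gives

$$
\ddot{\bar x}+K\bar x=\kappa\big[f-\tfrac12\eta^2\sigma(3+4f)\big],\qquad K=(1+f)(1-2\eta^2\sigma).
$$

Substituting $\bar x=\kappa(1-z)$ yields $\ddot z+Kz=R$, with $R=1-\frac12\eta^2\sigma$.

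Subscripts now denote harmonics, each at its lowest order in $f_1$. On resonance $K_0=4\omega^2$, so that

$$
z_0=R_0/K_0,\qquad z_1=\tfrac43(R_1-K_1z_0)/K_0 .
$$

The $S$–$P$ coupling is proportional to $(\kappa/\eta)(R_2-K_1z_1-K_2z_0)$. Use

$$
K_1/K_0=f_1-2\eta^2\sigma_1,\qquad K_2/K_0=f_2-2\eta^2(\sigma_2+f_1\sigma_1).
$$

The coupling then vanishes when

$$
f_2=\tfrac43f_1^2+\eta^2\big(\tfrac32\sigma_2-\tfrac83f_1\sigma_1\big). \tag{S3}
$$

In the last term it suffices to use a harmonic well, $\omega=\frac12$ and $f_2=\frac43f_1^2$.

For one atom $\sigma=b^2/2$, where $\ddot b+(1+f)b=b^{-3}$. This gives $b_1=-\frac4{15}f_1$ and $b_2=-\frac{16}{75}f_1^2$.

For a pair, the scaled relative coordinate $r=(y_1-y_2)/(\sqrt2\,b)$ feels the interaction $I=b\gamma\,\delta(r)/\sqrt2$. The virial identity reads

$$
\langle r^2\rangle''=2\langle p^2\rangle-2\langle r^2\rangle+2\langle I\rangle .
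$$

To first order in $\gamma$, $\langle I\rangle=Ub$ and $\langle p^2+r^2\rangle$ is unchanged. The shift $\varrho$ of $\langle r^2\rangle$ therefore obeys $\varrho''+4\varrho=2Ub$.

The variance per atom shifts by $b^2\varrho/2=Ubg$, where $g=b\varrho/2U$ satisfies

$$
\ddot g+(1+f+3b^{-4})\,g=b^{-2}.
$$

The bracket has harmonics $4,\ \frac{21}5f_1,\ \frac{452}{75}f_1^2$. The right-hand side has harmonics $1,\ \frac8{15}f_1,\ \frac{16}{25}f_1^2$. Solving order by order,

$$
g_0=\tfrac14,\qquad g_1=-\tfrac{31}{225}f_1,\qquad g_2=-\tfrac{12}{125}f_1^2 ,
$$

so that $(bg)_1=-\frac{46}{225}f_1$ and $(bg)_2=-\frac{76}{675}f_1^2$. By (S3) the optimum moves by

$$
\eta^2Uf_1^2\big(-\tfrac{114}{675}+\tfrac{368}{675}\big)=\tfrac{254}{675}\,\eta^2Uf_1^2 .
$$

This is Eq. (7), with each optimum taken at the centre of its own resonance line.

### Leakage under barrier modulation

*Local norms.* Write extensive operators as $Z=\sum_\Lambda Z_\Lambda$, summed over connected clusters of cells. All terms conserve atom number, so terms on disjoint clusters commute. As in Ref. [18], let

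$$
\|Z\|_\mu=\sup_{\tau,x}\sum_{\Lambda\ni x}e^{\mu|\Lambda|}\|Z_\Lambda(\tau)\| .
$$

Summing over overlapping pairs and using $|\Lambda|e^{-\delta|\Lambda|}\le1/(e\delta)$ gives

$$
\|[A,B]\|_{\mu-\delta}\le\frac{4}{e\delta}\|A\|_\mu\|B\|_\mu .
$$

Applying this $k$ times with $\delta=1/k$ gives

$$
\|{\rm ad}_S^kZ\|_{\mu-1}\le k!\,(4\|S\|_\mu)^k\|Z\|_\mu . \tag{S4}
$$

The commutator series below therefore converge for small $\varepsilon$, uniformly in $L$. They may be truncated with the usual Taylor remainder. We start from $\mu=3$ and conjugate twice.

*Eliminating the barriers.* Conjugate $\mathcal K=H-i\partial_\tau$ by $e^S$, where

$$
S=\ell(\tau)\sum_{m=1}^n\varepsilon^mG_m(\tau),\qquad G_m^\dagger=-G_m .
$$

The factor $\ell$ cancels the denominator in the barrier height:

$$
\Big[S,\frac{N_B}{\varepsilon\ell}\Big]=\sum_{m=0}^{n-1}\varepsilon^m[G_{m+1},N_B]. \tag{S5}
$$

Apart from $N_B/(\varepsilon\ell)-i\partial_\tau$, the coefficient of $\varepsilon^m$ in $e^S\mathcal Ke^{-S}$ is $[G_{m+1},N_B]+F_m$. Here $F_0=H_0+T$, and $F_m$ depends only on $G_1,\dots,G_m$.

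Split $F_m=\sum_jF_m^{(j)}$ according to $[N_B,F_m^{(j)}]=jF_m^{(j)}$, and choose

$$
G_{m+1}=\sum_{j\ne0}F_m^{(j)}/j .
$$

This leaves $D_m=F_m^{(0)}$, which conserves $N_B$.

Suppose $G_k$ has degree at most $k-1$ for all $k\le m$. Then the order-$k$ parts of $S$, $\partial_\tau S$ and (S5) have degree at most $k$, wherever they enter $F_m$. So $F_m$ and $G_{m+1}$ have degree at most $m$, which closes the induction.

By the same induction, each term of $F_m$ contains at most $m+1$ local terms of $H_0+T$. Each of these touches at most one well. For $m\ge1$, a term of $D_m$ therefore touches at most $2m$ wells. We obtain

$$
e^S\mathcal Ke^{-S}=\frac{N_B}{\varepsilon\ell}+H_0-i\partial_\tau+\sum_{m=1}^{n-1}\varepsilon^mD_m+O(\varepsilon^n).
$$

At the lowest orders, $G_1=T_+-T_-$ and $D_1=\ell\,[T_+,T_-]$. On empty barriers $D_1=-\ell\,T_-T_+$.

*Eliminating the higher bands.* Conjugate again, by $e^{S'}$ with $S'=\sum_{m=1}^{n-1}\varepsilon^mS'_m$ commuting with $N_B$. The coefficient of $\varepsilon^m$ is

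$$
[S'_m,H_0]+i\partial_\tau S'_m+Z_m ,
$$

where $Z_m$ is built from $D_1,\dots,D_m$ and from the $S'_k$ with $k<m$. Degrees and numbers of wells are subadditive under commutators. Inductively, each term $Z_\Lambda=\sum_lZ_{\Lambda,l}e^{-il\omega\tau}$ of $Z_m$ therefore has $|l|\le m$, touches at most $2m$ wells and conserves $N_B$.

Let $P_\Lambda$ be the ground-band projector of the cluster and $Q_\Lambda=1-P_\Lambda$. Using eigenstates of $H_0$ on $\Lambda$, define

$$
W_\Lambda=\sum_{|l|\le m}\;\sum_{i\in P_\Lambda,\ f\in Q_\Lambda}\frac{|f\rangle\langle f|Z_{\Lambda,l}|i\rangle\langle i|}{E_f-E_i-l\omega}\,e^{-il\omega\tau}.
$$

Only states $f$ with empty barriers and the same atom number as $i$ contribute. Every denominator is thus at least $\Delta_m-m\omega>0$, and

$$
[W_\Lambda,H_0]+i\partial_\tau W_\Lambda=-Q_\Lambda Z_\Lambda P_\Lambda .
$$

The choice $S'_m=\sum_\Lambda(W_\Lambda-W_\Lambda^\dagger)$ preserves the inductive hypotheses. It leaves $P_\Lambda Z_\Lambda P_\Lambda+Q_\Lambda Z_\Lambda Q_\Lambda$, which commutes with $P$.

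With $Y=e^{S'}e^S$, Eq. (S4) now gives

$$
i\partial_\tau\phi=(H_{\rm d}+R)\phi,\qquad[H_{\rm d},P]=0,\qquad\|R\|_1\le C\varepsilon^n .
$$

Since $Z_1=D_1$, this also proves (c).

*The bounds.* We have $(1-P)R_\Lambda P=Q_\Lambda R_\Lambda P$. This operator produces an excitation inside $\Lambda$ and none outside, so disjoint clusters give orthogonal ranges. Hence

$$
\|(1-P)RP\|^2\le\sum_{\Lambda\cap\Lambda'\neq\emptyset}\|R_\Lambda\|\,\|R_{\Lambda'}\|\le CL\varepsilon^{2n}.
$$

The norm $\|(1-P)\phi\|$ grows at most at the rate $\|(1-P)RP\|$, which proves (a).

The terms of $H_{\rm d}$ that couple different cells have finite range and strength $O(\varepsilon)$. Single-cell terms are removed by passing to their interaction picture, which changes no support or norm. For an even local observable $O$ evolved with $H_{\rm d}$ for a time at most $\tau$, the Lieb-Robinson bound for fermions [20] gives

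$$
\|[O(\tau),R_\Lambda]\|\le C\|R_\Lambda\|\min\{1,\,e^{v\varepsilon\tau-{\rm dist}(O,\Lambda)}\},
$$

with $v$ independent of $\varepsilon$ and $L$. The sum over $\Lambda$ is at most $C\varepsilon^n(1+\varepsilon\tau)^d$. Integrating over time with Duhamel's formula proves (b), and with it Theorem 2. ∎

### Optimality of the waveform

If $\ell$ has finite degree $q$, the terms of order $m$ above have degree at most $mq$. The denominators stay positive for $mq\le n-1$, that is, for $m<r=\lceil n/q\rceil$. So the exponent $r$ is attained. For $q=\infty$, the exponent one needs only the generator $G_1$.

To show that $r$ cannot be improved, put one atom in a well with two levels, $E_0=0$ and $E_1=r\nu+\varepsilon\delta$, where $\nu=q\omega$. Couple both levels to one barrier orbital with amplitude $J$, where $0<J<\nu$. Eliminate the barrier through order $r$, pass to the frame rotating at $r\nu$, and average order by order. The result is a constant $2\times2$ Hamiltonian with a remainder $O(\varepsilon^{r+1})$.

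Its diagonal entries can be made equal by the choice of $\delta$. Its off-diagonal entry requires the harmonic $rq$. It therefore starts as $\varepsilon^rJ_r$, and only the top harmonic $\ell_qe^{-i\nu\tau}$ of $\ell$ contributes to $J_r$.

We can read off $J_r$ as the first secular term in the original equations,

$$
i\dot\psi_\alpha=E_\alpha\psi_\alpha+J\psi_B,\qquad \psi_B=\varepsilon\ell\,\big[i\dot\psi_B-J(\psi_0+\psi_1)\big].
$$

Start from $\psi_0=1$, and let $w_k$ be the coefficient of $\varepsilon^ke^{-ik\nu\tau}$ in $\psi_B$. Then $w_1=-J\ell_q$, and for $1\le k<r$,

$$
w_{k+1}=\ell_q\Big[k\nu-\frac{J^2}{k\nu}+\frac{J^2}{(r-k)\nu}\Big]w_k .
$$

Every bracket is positive, so $J_r=Jw_r\ne0$. The atom is transferred to the upper level in the time $\pi/(2|J_r|\varepsilon^r)$, during which the accumulated error is $O(\varepsilon)$.

For $q=\infty$, choose $k\ge n$ with $\ell_k\ne0$ and $E_1=k\omega$. The same argument gives the first-order coupling $-\varepsilon J^2\ell_k$. This proves (a).

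For (b), regard $1/\ell$ as a Laurent polynomial of degree $p$ in $z=e^{-i\omega\tau}$. It is positive on the unit circle, so it has $p$ zeros inside and $p$ outside. By partial fractions, the $\ell_k$ with $k\ge0$ are the Taylor coefficients of a ratio $A(z)/B(z)$, with $\deg A<\deg B=p$ and $B(0)\ne0$.

These coefficients obey a linear recurrence of order $p$ that can be run in both directions. If $p$ consecutive ones vanished, all would vanish, contradicting $\ell_0>0$. So $q=\infty$, and at least one of $\ell_n,\dots,\ell_{n+p-1}$ is non-zero.

Finally, couple levels at $0,n\omega,\dots,(n+p-1)\omega$ to the barrier, each with amplitude $J$. First-order averaging gives the matrix $-\varepsilon J^2\ell_{k-k'}$, where $k\omega$ and $k'\omega$ are the level energies. The ground state is not an eigenvector of this matrix. It is therefore left with a probability of order one in a time $O(1/\varepsilon)$. ∎
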